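\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\begin{center}
{\LARGE Conservation laws and the $H$--theorem in quantum\\[2mm]
transport equations with internal gradient corrections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A gradient expansion inside the self--energy adds internal (memory) terms to
the generalized Boltzmann equation. We find their contribution to the entropy
current for every skeleton diagram, at any distance from equilibrium. We then
give a form of the equation which keeps all first order terms, conserves
particle number, energy and momentum exactly, and has an exact entropy
balance. It obeys an $H$--theorem in the averaged $T$--matrix, dynamic
$T$--matrix and shielded potential approximations. For a general conserving
approximation it obeys one whenever the uncorrected scattering integral does.
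In equilibrium the entropy reduces to the thermodynamic one.
\end{abstract}

\section{Introduction}

The first order gradient expansion of the Kadanoff--Baym equations \cite{KaBa}
is known as the generalized Boltzmann equation (GBE). Kr\'al \cite{Kral}
pointed out that the expansion also acts inside any self--energy with internal
vertices. He evaluated these {\it internal} corrections for three resummed
self--energies. He did not examine whether the corrected equation respects the
second law.

Later work concerned the $\Phi$--derivable approximations of Baym \cite{Baym}.
Knoll, Ivanov and Voskresensky \cite{KIV} gave the internal corrections of
arbitrary diagrams and proved that the corrected GBE has exact conservation
laws. Its entropy balance, however, contains a term of indefinite sign
\cite{IKV03}. That term disappears in the form of Botermans and Malfliet (BM)
\cite{BM}, which differs from the GBE in the second order. The BM equation has
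an exact $H$--theorem if the internal corrections are omitted and the rates
are positive \cite{IKV00}. It conserves an effective particle number
\cite{Leupold}, but energy and momentum only approximately \cite{IKV03,IV}.

Less is known about the entropy when the internal corrections are kept. In
\cite{IKV00} their entropy current was found for a diagram with three
vertices, and the $H$--theorem was obtained close to local equilibrium. Other
diagrams were left to be treated case by case. For a resummed chain of bubbles
the $H$--theorem was proved with the local part of the self--energy
\cite{NO}. Morawetz \cite{Morawetz} obtained one for nonlocal binary
collisions of quasiparticles. To our knowledge no general entropy current of
the internal terms has been given. Nor do we know of a form of the GBE for
arbitrary spectral widths which has both exact energy conservation and an
exact $H$--theorem.

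In this work both are constructed. Theorem 1 gives the entropy balance of the
internal terms for arbitrary diagrams. Theorem 2 gives it in a closed,
manifestly positive form for the three self--energies of \cite{Kral}.
Theorem 3 combines these results with a new driving term, which restores the
conservation of energy and momentum and produces no entropy. The proof of
Theorem 1 uses a counting field \cite{EHM}, the largest--time equation
\cite{Veltman} and time reversal. The idea of obtaining an entropy current
from unitarity and a discrete symmetry was developed for hydrodynamics by
Glorioso and Liu \cite{GL}.

\section{Gradient terms in the transport equation}

We consider spinless Fermions with dispersion $\epsilon_k$, a real even pair
potential $V({\bf k})$ and an external potential $U(X)$, and put $\hbar=1$.
The variables are $X^\mu=(T,{\bf X})$ and $p_\mu=(\omega,-{\bf k})$. We write
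$\partial_\mu=\partial/\partial X^\mu$,
$\partial^\mu=\partial/\partial p_\mu$ and $\int_p=\int d^4p/(2\pi)^4$. The
Poisson bracket is
\begin{equation}
[a,b]=\partial^\mu a\,\partial_\mu b-\partial_\mu a\,\partial^\mu b
=\partial_\mu(b\,\partial^\mu a)-\partial^\mu(b\,\partial_\mu a)\ .
\label{PB}
\end{equation}
The correlation functions are $G^<=Af$ and $G^>=A(1-f)$, with
$A=-2\,\im G^r>0$ and $0<f<1$. We put $s=\ln(G^>/G^<)$. Local equilibrium
means that $s=\beta^\nu(X)p_\nu-\alpha(X)$.

As usual, all functions are assumed smooth and decaying well enough for the
momentum integrals to converge, to be differentiated, and to be integrated by
parts. Point interactions are understood to be regularized. ``Exact'' refers
to identities of the truncated equations, in which no further term is dropped.
The existence of solutions is not studied.

\subsection{External terms}

Let $\Sigma$ denote the local self--energy, in which all lines are taken at the
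same $X$. The propagator solves the local Dyson equation
\begin{equation}
G^r=\frac{1}{M+i\Gamma/2}\ ,\qquad M=\omega-\epsilon_k-U-\re\Sigma^r\ ,\qquad
\Gamma=\Sigma^<+\Sigma^>\ .
\label{Dyson}
\end{equation}
With $F_i[\Sigma]$ the first order internal correction, the GBE of
\cite{Kral,KIV} reads
\begin{equation}
[M,G^<]+[\re G^r,\Sigma^<]=C\equiv C_0+C_1\ ,
\label{GBE}
\end{equation}
$$
C_0=\Sigma^<G^>-\Sigma^>G^<\ ,\qquad
C_1=F_i[\Sigma^<]\,G^>-F_i[\Sigma^>]\,G^<\ .
$$
Write $G^r=-|G^r|e^{i\vartheta}$ and define $\eta(x)=2x-\sin 2x$, so that
$\eta'(x)=4\sin^2x$. Substitution of the polar form gives, for any variation
$d$,
\begin{equation}
A\,dM+\Gamma\,d\,\re G^r=d\eta(\vartheta)\ .
\label{eta}
\end{equation}
Since this form is closed, $[M,A]+[\re G^r,\Gamma]=0$. The left side of
(\ref{GBE}) is therefore
\begin{equation}
[\eta(\vartheta),f]+[\re G^r,\zeta]\ ,\qquad
\zeta=\Sigma^<-\Gamma f=C_0/A\ .
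\label{BM}
\end{equation}
On solutions $C_0$ is of the first order in gradients, so the last bracket is
of the second order. The BM equation omits it.

\subsection{Internal terms}

The scattering integral enters the balance equations through three moments.
Define
\begin{equation}
\Omega(d)=\int_p\left(\re\Sigma^r\,dG^<+\Sigma^<\,d\,\re G^r\right)\ .
\label{Omega}
\end{equation}
We shall show that, for every state,
\begin{align}
\int_p C&=\partial_\mu J^\mu\ ,\qquad J^\mu=\Omega(\partial^\mu)\ ,
\label{M1}\\
\int_p p_\nu C&=\Omega(\partial_\nu)+\partial_\mu J^\mu_\nu+\partial_\nu B\ ,
\label{M2}\\
\int_p s\,C&=P-\partial_\mu S^\mu_{\rm int}\ .
\label{M3}
\end{align}
Here $J^\mu_\nu$, $B$ and $S^\mu_{\rm int}$ contain no derivatives over $X$.
Relations of the type (\ref{M1}--\ref{M2}) are due to \cite{KIV,IKV03}. We
derive them again because we need the currents explicitly. The new problem is
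(\ref{M3}). The term $C_1$ is nonzero even in local equilibrium, and
$S^\mu_{\rm int}$ must be chosen so that the sign of the production $P$ can be
controlled.

\section{Moments of the internal corrections}

\subsection{General rules for closed diagrams}

Let $\Phi$ be a finite sum of closed skeleton diagrams, which stay connected
when any two Fermion lines are removed. We require that with each diagram it
contains the one with reversed arrows. The Hartree--Fock part does not enter
$C$. It contributes $dE_{HF}$ to $\Omega(d)$, where $E_{HF}$ is its local
energy density. The remaining part of $i\Phi$ is called $\Psi$.

Each vertex $v$ has a position $x_v$ and a contour label $\tau_v=\pm1$. A line
$e$ from $v'$ to $v$ has the midpoint $X_e$ and the characteristics
$$
y_e=x_v-x_{v'}\ ,\qquad q_e=\tfrac12(\tau_v-\tau_{v'})\ ,\qquad
t_e=\tfrac12(\tau_v+\tau_{v'})\ .
$$
Lines with $q_e=1$ carry $-G^<$ and lines with $q_e=-1$ carry $G^>$ (see
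Appendix A). We call these lines {\it cut}. Interaction lines are never cut.

Let $W$ be the product of all line weights at a common point $X$, including the
real prefactor of the diagram. It is regarded as a function of independent line
momenta $p_e$. The symbol $\langle\dots\rangle$ means three operations:
impose momentum conservation, integrate over the loop momenta, and sum over
the diagrams and over the labelings in which both signs occur. No net particle
number or momentum crosses the cut, so inside $\langle\dots\rangle$
\begin{equation}
\sum_e q_e=0\ ,\qquad \sum_e q_e\,p_e=0\ .
\label{cut}
\end{equation}

We expand around the point $X$ which lies halfway between the centroid of the
$+$ vertices and the centroid of the $-$ vertices. The diagram is connected, so
there are real constants $c_{ej}$ with
\begin{equation}
X_e-X=\sum_j c_{ej}\,y_j\ ,\qquad\mbox{and we put}\qquad
D_e^\mu=\sum_j c_{ej}\frac{\partial}{\partial p_{j\mu}}\ .
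\label{D}
\end{equation}
Different choices of $c_{ej}$ change $D_e$ by a derivative over a loop
momentum, which integrates to zero. If we insert $x_v=\tau_v/2$ in (\ref{D}),
then $X=0$, $y_j=q_j$ and $X_e=t_e/2$. Hence
\begin{equation}
\sum_j c_{ej}\,q_j=t_e/2\ .
\label{key}
\end{equation}
The right side vanishes for every cut line $e$. This is the reason for our
choice of $X$.

Expand each line in $X_e-X$. The Fourier transform turns $y_j$ into
$-i\partial/\partial p_j$. The zeroth and first order densities of the labelings
in $\langle\dots\rangle$ are
\begin{equation}
\Psi_0=\langle W\rangle\ ,\qquad
\Psi_1=-i\sum_e\langle D_e^\mu\,\partial_\mu^{(e)}W\rangle\ ,
\label{Psi}
\end{equation}
where $\partial^{(e)}$ acts only on the line $e$. This rule is equivalent to
that of \cite{KIV}.

Now vary the cut lines by $\delta G^<=\lambda G^<$ and
$\delta G^>=-\lambda G^>$, with any function $\lambda(p,X)$, and keep the other
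lines fixed. With $\lambda_e=\lambda(p_e,X)$ we obtain
\begin{equation}
\delta\Psi_0=-\int_p\lambda C_0\ ,\qquad
\delta\Psi_1=-\int_p\lambda C_1+\partial_\mu J^\mu[\lambda]\ ,
\label{var}
\end{equation}
$$
J^\mu[\lambda]=-i\sum_e q_e\,\langle D_e^\mu(\lambda_eW)\rangle\ .
$$
The first relation is (\ref{A2}). For the second, take the term in which the
line $e$ is varied and write $D_j=(D_j-D_e)+D_e$ for every line $j$ in
(\ref{Psi}). The first part is the expansion around the midpoint of $e$. By
definition it gives the internal correction of the self--energy obtained by
opening $e$, and so the term with $C_1$. In the second part the derivatives
$\partial^{(j)}_\mu$ add up to a total derivative, which gives
$J^\mu[\lambda]$.

\subsection{Particle number, energy and momentum}

Let $\Psi_+$ be the local value of the diagrams with all labels $+$, and put
$B=\im\Psi_+-E_{HF}$. Equation (\ref{A3}) gives
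\begin{equation}
\Omega(d)=\frac i2\sum_e t_e\,\langle d^{(e)}W\rangle-dB\ ,
\label{OmW}
\end{equation}
where $d$ acts on the Fermion lines.

For $\lambda=1$ both variations in (\ref{var}) vanish by (\ref{cut}). Thus
$\int_pC=\partial_\mu J^\mu[1]$. Every vertex has one incoming and one outgoing
Fermion line, so the sum of $\tau_vx_v-\tau_{v'}x_{v'}=2q_eX_e+t_ey_e$ over the
Fermion lines is zero. In $J^\mu[1]$ we may therefore replace $\sum_eq_eD_e$ by
the sum of $-\frac12t_e\,\partial/\partial p_e$ over these lines. A common
shift of all Fermion momenta leaves $B$ unchanged. Hence (\ref{OmW}) gives
$J^\mu[1]=\Omega(\partial^\mu)$, which is (\ref{M1}).

For $\lambda=p_\nu$ the integrand is multiplied by $\sum_jq_jp_{j\nu}$. By
(\ref{cut}), $\delta\Psi_0=0$, and $\delta\Psi_1$ contains only the terms where
$D_e$ acts on this factor. Equations (\ref{key}) and (\ref{OmW}) yield
$$
\delta\Psi_1=-\frac i2\sum_et_e\langle\partial_\nu^{(e)}W\rangle
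=-\Omega(\partial_\nu)-\partial_\nu B\ .
$$
This is (\ref{M2}), with $J^\mu_\nu=J^\mu[p_\nu]$.

\subsection{Entropy}

On the cut lines replace $G^<$ by $g\,e^{us}$ and $G^>$ by $g\,e^{-us}$, where
$g=\sqrt{G^<G^>}$ and $u$ is a real parameter. The integrand becomes
$$
\bar W e^{u\sigma}\ ,\qquad \sigma=\sum_eq_es_e\ ,
$$
where $\bar W$ has $g$ in place of $G^\gtrless$. The physical point is
$u=-\frac12$. The derivative over $u$ at this point is the variation
(\ref{var}) with $\lambda=s$. We use two properties of the functions
$\Psi_0(u)$ and $\Psi_1(u)$.

{\it Reversal.} Reverse all arrows, keeping the labels and the line momenta.
The signs of $q_e$, $y_e$, $\sigma$ and $c_{ej}$ change. The factor $\bar W$
does not, because the two kinds of cut lines are equally numerous. The set of
diagrams is invariant. Therefore $\Psi_0(u)$ is even and $\Psi_1(u)$ is odd.

{\it Unitarity.} At $u=-\frac12$ the sum over all labelings vanishes for fixed
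vertex positions (Appendix A). Its expansion around the centroid $x_*$ of all
vertices then vanishes too, since $x_*$ does not depend on the labels. The
labelings with a single sign give no first order term, by reversal. Define
$D_*$ from $x_*-X$ as in (\ref{D}). The expansion around $x_*$ has $D_e-D_*$ in
place of $D_e$, and so
\begin{equation}
\Psi_1(-\tfrac12)=\partial_\mu K^\mu\ ,\qquad
K^\mu=-i\langle D_*^\mu W\rangle\ .
\label{K}
\end{equation}

From (\ref{var}) and the evenness of $\Psi_0$ we recover the local production
\cite{IKV00}
\begin{equation}
P_0\equiv\int_ps\,C_0=\langle\bar W\,\sigma\sinh(\sigma/2)\rangle\ .
\label{P0}
\end{equation}
In the same way
$\int_p\lambda C_0=\langle\bar W\sinh(\sigma/2)\sum_eq_e\lambda_e\rangle$, so
$C_0$ vanishes in local equilibrium. From (\ref{var}), (\ref{K}) and the
oddness of $\Psi_1$ we get
\begin{equation}
\int_ps\,C_1=P_1+\partial_\mu\left(J^\mu[s]+2K^\mu\right)\ ,\qquad
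P_1=2\Psi_1(\tfrac12)-\Psi_1'(\tfrac12)\ .
\label{sC1}
\end{equation}

To evaluate $P_1$, perform the derivatives in (\ref{Psi}) and keep the odd
part in $u$:
\begin{equation}
\Psi_1(u)=\langle b_0\sinh u\sigma+b_1\,u\cosh u\sigma
+b_2\,u^2\sinh u\sigma\rangle\ ,
\label{Psi1u}
\end{equation}
\begin{align*}
b_0&=-i\sum_eD_e^\mu\partial_\mu^{(e)}\bar W\ ,\\
b_1&=-i\sum_e\left\{(D_e^\mu\sigma)\,\partial_\mu^{(e)}\bar W
+q_eD_e^\mu(\bar W\partial_\mu s_e)\right\}\ ,\\
b_2&=-i\,\bar W\sum_eq_e\,(\partial_\mu s_e)\,D_e^\mu\sigma\ .
\end{align*}
It follows that
\begin{equation}
P_1=\langle\sigma^2(b_0\psi_0+b_1\psi_1)\rangle
-\langle\sigma\,b_2\,\psi_2\rangle\ ,
\label{P1}
\end{equation}
where $\psi_0,\psi_1,\psi_2$ are the entire functions
$$
\psi_0=\frac{2\sinh\frac\sigma2-\sigma\cosh\frac\sigma2}{\sigma^2}\ ,\qquad
\psi_1=-\frac{\sinh\frac\sigma2}{2\sigma}\ ,\qquad
\psi_2=\frac{\sinh\frac\sigma2}{2\sigma}+\frac{\cosh\frac\sigma2}{4}\ .
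$$

At the given point $X$ choose any numbers $\alpha,\beta^\nu$, and let
$\chi=s-\beta^\nu p_\nu+\alpha$. By (\ref{cut}), $\sigma=\sum_jq_j\chi_j$, so the
first term in (\ref{P1}) is quadratic in $\chi$. In $b_2$ only cut lines $e$
occur. For them (\ref{key}) removes $\beta^\mu$ and gives
$D_e^\mu\sigma=\sum_jc_{ej}q_j\,\partial^\mu\chi_j$. The second term, with its
sign, is therefore
$$
\sum_{j,j'}\langle L^{jj'}_\mu\,\chi_j\,\partial^\mu\chi_{j'}\rangle\ ,\qquad
L_\mu^{jj'}=i\,\psi_2\bar W\,q_jq_{j'}\sum_eq_e\,c_{ej'}\,\partial_\mu s_e\ .
$$

The derivative of $\chi$ can be removed. In a skeleton diagram there is a loop
through $j'$ which, for $j\ne j'$, avoids $j$. Let $\nabla^\mu_{jj'}$ be the
derivative over its momentum, oriented along $j'$. Then
$\chi_j\,\partial^\mu\chi_{j'}$ equals $\nabla^\mu_{jj'}(\chi_j\chi_{j'})$ for
$j\neq j'$, and one half of it for $j=j'$. Integration by parts gives
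\begin{equation}
P_1=\sum_{j,j'}\langle H_{jj'}\,\chi_j\chi_{j'}\rangle\ ,\quad
H_{jj'}=q_jq_{j'}(b_0\psi_0+b_1\psi_1)
-(1-\tfrac12\delta_{jj'})\nabla^\mu_{jj'}L^{jj'}_\mu\ .
\label{H}
\end{equation}
The kernel $H_{jj'}$ is linear in the gradients and regular at $\chi=0$. Put
$$
\varpi(p)=\tfrac12\sum_{j,j'}\langle(2\pi)^4\delta(p-p_j)\,
(|H_{jj'}|+|H_{j'j}|)\rangle\ .
$$
The inequality $2|\chi_j\chi_{j'}|\le\chi_j^2+\chi_{j'}^2$ completes the proof
of the following statement.

\begin{itemize}
\item {\bf Theorem 1.} {\it For every such $\Phi$ and every state, the
relations (\ref{M1}--\ref{M3}) hold with
$$
S^\mu_{\rm int}=-J^\mu[s]-2K^\mu\ ,\qquad P=P_0+P_1\ .
$$
The internal production $P_1$ is the quadratic form (\ref{H}) in the deviation
$\chi$ from any local equilibrium. It satisfies $|P_1|\le\int_p\varpi\chi^2$,
where $\varpi$ is proportional to the size of the gradients.}
\end{itemize}

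No expansion in $\chi$ has been made. The absence of a term linear in $\chi$ is
essential, because such a term would dominate $P_0$ close to local
equilibrium.

\subsection{Resummed self--energies}

The three self--energies of \cite{Kral} can be treated in closed form, without
assuming that their perturbation series converge. Each is built from a channel
with a momentum $Q$ and weights $w^\gtrless$:
\begin{center}
\begin{tabular}{lccccc}
approximation & $Q$ & $w^\gtrless$ & $\Sigma^\gtrless(p_1)$ & $\kappa$ & $m$\\
\hline
averaged $T$--matrix & $\omega_1$ & $G_1^\gtrless$ & $c\,\Theta^\gtrless$
& $c$ & 1\\
dynamic $T$--matrix & $p_1+p_2$ & $G_1^\gtrless G_2^\gtrless$
& $\int_{p_2}\Theta^\gtrless G_2^\lessgtr$ & $1/2$ & 2\\
shielded potential & $p_1-p_2$ & $G_1^\gtrless G_2^\lessgtr$
& $\int_{p_2}\Theta^\gtrless G_2^\gtrless$ & $1/2$ & 0
\end{tabular}
\end{center}
Here $c$ is the concentration of impurities, and $V$ is constant in the first
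two rows. The space--local version of the second row has
$Q=\omega_1+\omega_2$. When $Q$ is only a frequency, momentum is not conserved,
and all statements about the $p_\nu$ moment refer to $\nu=0$.

Let $\int'$ denote the integration at fixed $Q$. Put
$R^\gtrless=\int'w^\gtrless$ and $\gamma=R^>\pm R^<$, with the upper sign for
the first row only. The retarded function $R^r$ has $\im R^r=-\gamma/2$. We
assume that the channel is stable, so that $1-VR^r$ has no zeros in the closed
upper half plane of frequency. Then
\begin{equation}
\Theta^r=\frac{V}{1-VR^r}=\rho\,e^{i\varphi}\ ,\qquad
\rho=\frac{V}{|1-VR^r|}\ ,\qquad \rho\gamma=-2\sin\varphi\ .
\label{Thr}
\end{equation}

The correlation function $\Theta^\gtrless$ is the convolution of $\Theta^r$,
$R^\gtrless$ and $\Theta^a$. Its first order term, found in \cite{Kral}, is
$\frac i2(\Theta^a[\Theta^r,R^\gtrless]+\Theta^r[R^\gtrless,\Theta^a]
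+R^\gtrless[\Theta^r,\Theta^a])$. With (\ref{Thr}) the corrected function
becomes
\begin{equation}
\Theta^\gtrless=\rho^2R^\gtrless-\rho\,[\varphi,\rho R^\gtrless]\ .
\label{Th}
\end{equation}
Symmetrization in $p_1,p_2$ gives
\begin{equation}
\int_p\lambda C=\kappa\int_Q\int'\Lambda\,(\Theta^<w^>-\Theta^>w^<)\ ,
\label{weak}
\end{equation}
where $\Lambda$ is $\lambda_1$, $\lambda_1+\lambda_2$ and $\lambda_1-\lambda_2$
in the three rows. The last row uses $\Theta^<(-Q)=\Theta^>(Q)$. This holds
for (\ref{Th}), because $R^<(-Q)=R^>(Q)$, $\rho$ is even, and both $\varphi$ and
the bracket change sign with $Q$.

Define $\ell=\ln(R^>/R^<)$ and $n=R^</\gamma=1/(e^\ell\pm1)$. Then
$R^<R^>d\ell=-\gamma^2dn$ and $\rho^2\gamma^2=\eta'(\varphi)$. Equation
(\ref{Th}) gives
\begin{equation}
\Theta^<R^>-\Theta^>R^<=\rho^2R^<R^>[\varphi,\ell]=-[\eta(\varphi),n]\ .
\label{chan}
\end{equation}
The channel thus obeys an equation of the BM form.

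For $\lambda=1$ and $\lambda=p_\nu$ we have $\Lambda=m$ and $\Lambda=Q_\nu$.
In Appendix B we show that
\begin{equation}
-\kappa\int_Qn\,d\eta(\varphi)=\Omega(d)+dB\ ,\qquad
B=-\kappa\int_QR^<\,\re(\Theta^r-V)-E_{HF}\ .
\label{form}
\end{equation}
A common shift of the Fermion momenta shifts $Q$ by $m$ times as much and
leaves $B$ unchanged. Equations (\ref{PB}) and (\ref{weak}--\ref{form}) then
give (\ref{M1}--\ref{M2}), with
$$
J^\mu=-\kappa\,m\int_Qn\,\partial^\mu\eta(\varphi)\ ,\qquad
J^\mu_\nu=-\kappa\int_QQ_\nu\,n\,\partial^\mu\eta(\varphi)\ .
$$

For $\lambda=s$ we have $\Lambda=\ell+\ln(\hat w^>/\hat w^<)$, where
$\hat w^\gtrless=w^\gtrless/R^\gtrless$ are probability densities at fixed
$Q$. The part with $\ell$ is a divergence. Indeed, the function
$h_\pm=\ell n\pm\ln|1\pm e^{-\ell}|$ satisfies $dh_\pm=\ell\,dn$, so
$\ell\,[\eta(\varphi),n]=[\eta(\varphi),h_\pm]$. The remaining part contains the
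relative entropies ${\cal D}(a\|b)=\int'a\ln(a/b)\ge0$.

For the lower sign $n$ has a pole at $\gamma=0$, but this causes no singular
terms. The form $n\,d\eta=\rho^2\gamma R^<d\varphi$ is smooth, and
$h_-d\eta=\rho^2\gamma^2h_-d\varphi$ is continuously differentiable. We have
proved:

\begin{itemize}
\item {\bf Theorem 2.} {\it For the three resummed self--energies and every
state, the relations (\ref{M1}--\ref{M3}) hold with
\begin{align}
S^\mu_{\rm int}&=\kappa\int_Qh_\pm\,\partial^\mu\eta(\varphi)\ ,
\label{Sint}\\
P&=\kappa\int_Q\left\{\Theta^<R^>\,{\cal D}(\hat w^>\|\hat w^<)
+\Theta^>R^<\,{\cal D}(\hat w^<\|\hat w^>)\right\}\ .
\label{Pres}
\end{align}
In particular, $P\ge0$ whenever the corrected functions $\Theta^\gtrless$ are
nonnegative.}
\end{itemize}

The weight $2\varphi-\sin2\varphi$ is known in equilibrium from the generalized
Beth--Uhlenbeck formula for the entropy \cite{BRB}. Equation (\ref{Sint}) is
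its nonequilibrium counterpart.

\section{Transport equation with an $H$--theorem}

\subsection{Driving term}

The Dyson equation (\ref{Dyson}) fixes $G^r$ in terms of $f$ and $U$ at the same
point $X$. We assume that this dependence is differentiable, as is needed
already for the BM equation to be an evolution equation for $f$. A function
$\xi(p,X)$ and a number $\xi_U(X)$ are then defined by
\begin{equation}
\int_p\zeta\;d\,\re G^r=\int_p\xi\,df+\xi_U\,dU\qquad
\mbox{for all }df,\ dU\ .
\label{xi}
\end{equation}
Thus $\xi$ is the transposed response $\delta\,\re G^r/\delta f$ applied to
$\zeta=C_0/A$. We propose the equation
\begin{equation}
[\tilde\eta,f]=C\ ,\qquad \tilde\eta=\eta(\vartheta)-\xi\ .
\label{new}
\end{equation}
Its left side differs from that of (\ref{GBE}) by
$[\re G^r,\zeta]+[\xi,f]$. Both terms are gradients of quantities linear in
$C_0$. Equation (\ref{new}) therefore agrees with the GBE to the same order as
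the BM equation does. The purpose of $\xi$ is to complete $\eta(\vartheta)$ to a
functional derivative, in analogy with the quasiparticle energy in Landau's
theory.

Put $h(f)=-f\ln f-(1-f)\ln(1-f)$ and define
\begin{align}
N^\mu&=\int_pf\,\partial^\mu\tilde\eta-J^\mu\ ,\nonumber\\
{\cal T}^\mu_\nu&=\int_pp_\nu f\,\partial^\mu\tilde\eta-J^\mu_\nu
-\delta^\mu_\nu\Big\{B+\int_p(G^<\re\Sigma^r+f\xi)\Big\}\ ,
\label{currents}\\
S^\mu&=\int_ph(f)\,\partial^\mu\tilde\eta+S^\mu_{\rm int}\ .\nonumber
\end{align}
For any $f$, with ${\cal E}=[\tilde\eta,f]-C$, we claim that
\begin{equation}
\int_p{\cal E}=\partial_\mu N^\mu\ ,\quad
\int_pp_\nu{\cal E}=\partial_\mu{\cal T}^\mu_\nu-N^0\partial_\nu U\ ,\quad
\int_ps\,{\cal E}=\partial_\mu S^\mu-P\ .
\label{bal}
\end{equation}
The first and third identities follow from (\ref{PB}), (\ref{M1}), (\ref{M3})
and $h'(f)=s$.

For the second, (\ref{eta}) gives
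\begin{equation}
f\,d\eta(\vartheta)=G^<dM+(\Sigma^<-\zeta)\,d\,\re G^r\ .
\label{fdeta}
\end{equation}
Take $d=\partial^\mu$, integrate by parts and use
$J^\mu=\Omega(\partial^\mu)$. With $v^\mu=(1,\nabla_k\epsilon_k)$ the result is
\begin{equation}
N^\mu=\int_p\left(v^\mu G^<-\zeta\,\partial^\mu\re G^r
+\xi\,\partial^\mu f\right)\ .
\label{N}
\end{equation}
Equation (\ref{Dyson}) is invariant under equal shifts of $\omega$ and $U$.
Hence $df=-\partial_\omega f$ and $dU=1$ produce $dG^r=-\partial_\omega G^r$.
Inserting this in (\ref{xi}) and comparing with (\ref{N}), we find
$\xi_U=N^0-\int_pG^<$.

Now take $d=\partial_\nu$ in (\ref{xi}) and (\ref{fdeta}). The terms with $\xi$
combine into a total derivative:
$$
\int_pf\,\partial_\nu\tilde\eta=\Omega(\partial_\nu)-N^0\partial_\nu U
-\partial_\nu\int_p(G^<\re\Sigma^r+f\xi)\ .
$$
By (\ref{PB}),
$\int_pp_\nu[\tilde\eta,f]=\partial_\mu\int_pp_\nu f\,\partial^\mu\tilde\eta
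+\int_pf\,\partial_\nu\tilde\eta$. When (\ref{M2}) is subtracted,
$\Omega(\partial_\nu)$ cancels and the second identity in (\ref{bal}) results.
Without $\xi$ a source $\int_p\zeta\,\partial_\nu\re G^r$ would remain. This is
the failure of energy and momentum conservation in the BM equation.

\subsection{Entropy production}

By Theorems 1 and 2, equation (\ref{new}) already has $P\ge0$ under the
respective conditions
\begin{equation}
P_0\ge\int_p\varpi\chi^2\ ,\qquad\mbox{or}\qquad \Theta^\gtrless\ge0\ .
\label{cond}
\end{equation}
Both limit the size of the gradients, and neither requires the state to be
close to equilibrium. They can be removed by completing $C$ as follows.

{\it (a) Resummed self--energies.} Replace $\Theta^\gtrless$ by
$\Theta^\gtrless+zR^\gtrless$, where
$$
z=\max\{0,\ -\Theta^</R^<,\ -\Theta^>/R^>\}\ .
$$
The new functions are nonnegative. The left side of (\ref{chan}) is unchanged,
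and $z$ is even in $Q$ for the shielded potential. So Theorem 2 holds with the
same currents. Nothing is altered unless a first order term in (\ref{Th})
exceeds the zeroth order term, where the expansion has failed anyway.

{\it (b) General diagrams.} Let $\Pi$ subtract from a function of $p$ its least
squares fit by an affine function, with the weight $G^<G^>$. Choose
$\chi=\Pi s$. By (\ref{H}), $P_1=\int_p\chi Y$ with
$$
Y(p)=\re\sum_{j,j'}\langle(2\pi)^4\delta(p-p_j)\,H_{jj'}\chi_{j'}\rangle\ .
$$
Add to $C$ the term $C_2=-\Pi^{\top}Y$, which is defined by
$\int_p\lambda C_2=-\int_p(\Pi\lambda)Y$. Its moments with $1$ and $p_\nu$
vanish, and $\int_ps\,C_2=-P_1$. The term $C_2$ is a gradient times the
deviation from local equilibrium. In the usual counting, where that deviation
is itself of the first order \cite{IKV03}, it is as small as the bracket
omitted in the BM equation.

Setting ${\cal E}=0$ in (\ref{bal}) gives the main result.

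\begin{itemize}
\item {\bf Theorem 3.} {\it Let $f$ solve (\ref{new}), with $C$ completed as in
(a) or (b). Then, exactly and at every point,
$$
\partial_\mu N^\mu=0\ ,\qquad
\partial_\mu{\cal T}^\mu_\nu=N^0\,\partial_\nu U\ .
$$
In the case (a), $\partial_\mu S^\mu$ is given by (\ref{Pres}) and is
nonnegative for all states and all gradients. In the case (b),
$\partial_\mu S^\mu=P_0$, so the $H$--theorem holds whenever it holds without
internal corrections. Without the completions the same conservation laws hold,
and $\partial_\mu S^\mu\ge0$ wherever (\ref{cond}) is satisfied.}
\end{itemize}

The condition $P_0\ge0$ concerns the choice of diagrams and not the gradient
expansion. By (\ref{P0}) it holds if the sum of the weights $\bar W$ for each
scattering process is nonnegative, as assumed in \cite{IKV00}. An arbitrary
truncation of $\Phi$ need not have this property.

\subsection{Equilibrium entropy}

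It remains to identify $S^0$ for the interacting systems. Put $U=0$ and apply
(\ref{bal}) to an arbitrary local equilibrium profile. Then $P=0$ and
$\zeta=\xi=0$, and therefore
$$
\partial_\mu S^\mu=\beta^\nu\partial_\mu{\cal T}^\mu_\nu
-\alpha\,\partial_\mu N^\mu\ .
$$
The currents are functions of $\alpha$ and $\beta^\nu$, whose gradients at a
point are arbitrary. For $\beta^\nu=(\beta,{\bf 0})$ this gives the Gibbs
relation $dS^0=\beta\,d{\cal T}^0_0-\alpha\,dN^0$. So
$Z=S^0-\beta{\cal T}^0_0+\alpha N^0$ obeys
$dZ=N^0d\alpha-{\cal T}^0_0d\beta$, and $N^0=\int_pG^<$ by (\ref{N}).

Let ${\sf p}$ be the pressure given by the Luttinger--Ward potential of the
same approximation. Baym \cite{Baym} showed that
$\partial(\beta{\sf p})/\partial\alpha=\int_pG^<$ at fixed $\beta$. Hence
$Z-\beta{\sf p}$ does not depend on $\alpha$. Consider a branch of equilibrium
states which extends to zero density, where $Z$ and ${\sf p}$ vanish. On it
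$Z=\beta{\sf p}$ and
$$
S^0=(1-\beta\partial_\beta-\alpha\partial_\alpha)(\beta{\sf p})\ .
$$
This is the derivative of the pressure over the temperature at fixed chemical
potential. Thus $S^0$ is the thermodynamic entropy. The part $S^0_{\rm int}$
extends to arbitrary diagrams and states the correction studied in equilibrium
in \cite{CP} and for the third order diagram in \cite{IKV00}.

\section{Conclusion}

The internal gradient corrections are compatible with the second law. For
every diagram they carry an explicit entropy current, and what remains of their
production is quadratic in the deviation from local equilibrium. Equation
(\ref{new}) combines these corrections with exact conservation laws and an
exact entropy balance. For the three self--energies of \cite{Kral} the
resulting $H$--theorem holds at any coupling for which the channel is stable,
and at any distance from equilibrium.

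The result has two limits. First, it concerns (\ref{new}) and not the literal
form (\ref{GBE}). Theorems 1 and 2 apply to both, but (\ref{GBE}) has the
further production $\int_p\zeta\,[\re G^r,s]$, which comes from the external
terms and has no definite sign \cite{IKV03}. Second, like the BM equation,
(\ref{new}) is accurate only to the first order in gradients. Its conserved
particle current (\ref{N}) differs from the Noether current by terms linear in
$C_0$. We make no claim about quantities which depend on second order terms,
and these can include transport coefficients.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The Wigner transform is $a(p,X)=\int d^4y\,e^{ip_\mu y^\mu}a(X+y/2,X-y/2)$. An
interaction line has equal labels $\tau$ at its ends and the weight
$-i\tau V({\bf k})$. The Fermion lines have the weights
\begin{equation}
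{\cal G}^{-+}=G^>,\quad {\cal G}^{+-}=-G^<,\quad
{\cal G}^{++}=iG^r-G^<,\quad {\cal G}^{--}=({\cal G}^{++})^*,
\label{A1}
\end{equation}
where the first label belongs to the end point. Changing all labels and
reversing all arrows conjugates $W$, preserves $q_e$, and changes the sign of
$c_{ej}$. Hence $\Psi_0$, $\Psi_1$, $J^\mu[\lambda]$ and $K^\mu$ are real.

Define ${\cal S}^{\tau\tau'}$ as in (\ref{A1}) from the self--energy without its
Hartree--Fock part. The $\Phi$--derivability \cite{Baym,IKV00} means that
\begin{equation}
\delta\Psi=\int d^4X\int_p\left({\cal S}^{++}\delta{\cal G}^{++}
+{\cal S}^{--}\delta{\cal G}^{--}+\Sigma^>\delta G^<+\Sigma^<\delta G^>\right)\ .
\label{A2}
\end{equation}
This holds for the full Wigner transforms and, without the integral over $X$,
for the local quantities. The frequency integral of a product of two decaying
retarded functions vanishes. Therefore
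\begin{equation}
\Omega(d)-dE_{HF}=-\im\int_p{\cal S}^{++}d{\cal G}^{++}
=\frac i2\int_p\left({\cal S}^{++}d{\cal G}^{++}
-{\cal S}^{--}d{\cal G}^{--}\right)\ .
\label{A3}
\end{equation}
By (\ref{A2}) the last expression is the sum of $\frac i2t_e\,d^{(e)}W$ over all
lines and labelings. The two labelings with a single sign contribute
$-d\,\im\Psi_+$, which gives (\ref{OmW}).

Finally, (\ref{A1}) implies ${\cal G}^{+\tau}-{\cal G}^{-\tau}=iG^a$ and
${\cal G}^{\tau+}-{\cal G}^{\tau-}=iG^r$. A line is thus independent of the
label of its later end. Changing the label of the latest interaction changes
only the sign of its factor $-i\tau V$, and so the sum over all labelings
vanishes \cite{Veltman}. The argument uses only the relative times. It
therefore applies separately to each order of the expansion in the center
coordinates.

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

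Here we prove (\ref{form}). From (\ref{Thr}),
$1/V-\re R^r=\cos\varphi/\rho$, $\gamma=-2\sin\varphi/\rho$ and
$\re\Theta^r=\rho\cos\varphi$. Differentiation at fixed $V$ gives
$$
d\eta(\varphi)=-\rho^2\gamma\,d\,\re R^r+\gamma\,d\,\re\Theta^r\ .
$$
Multiply by $-n=-R^</\gamma$ and put $\Theta_c=\Theta-V$. Then
$$
-n\,d\eta(\varphi)=\rho^2R^<d\,\re R^r+\re\Theta_c^r\,dR^<
-d\,(R^<\re\Theta^r_c)\ .
$$
It remains to show that
\begin{equation}
\kappa\int_Q\left(\rho^2R^<d\,\re R^r+\re\Theta^r_c\,dR^<\right)
=\Omega(d)-dE_{HF}\ .
\label{B1}
\end{equation}

For the averaged $T$--matrix this is the definition (\ref{Omega}), with
$\Sigma^r=c\,\Theta^r$, $\Sigma^<=c\rho^2R^<$ and $E_{HF}=cV\int_pG^<$.

In the other two cases we use the local time--ordered functions
$$
G^t=G^r+iG^<,\quad \Sigma^t=\Sigma^r+i\Sigma^<,\quad
R^t=R^r-iR^<,\quad \Theta^t=\Theta^r-i\rho^2R^<\ .
$$
Let $\Sigma_c$ be the self--energy without its Hartree--Fock part. The Feynman
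rules are $R^t=\pm i\int'G_1^tG_2^t$ and
$\Sigma^t_c(p_1)=\mp i\int_{p_2}\Theta_c^tG^t_2$. The upper sign now refers to
the dynamic $T$--matrix and the lower one to the shielded potential, for which
$\Theta^t$ is even in $Q$. In both cases
$$
\int_p\Sigma_c^t\,dG^t=-\frac12\int_Q\Theta^t_c\,dR^t\ .
$$
Take the imaginary part. The products of two retarded functions integrate to
zero, and the remaining terms are (\ref{B1}).

\end{document}
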